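\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\df}{\mathrm{def}}

\title{Supersaturation and the Sidorenko gap of odd linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C^r_{2\ell+1}$ be the $r$-uniform linear cycle with $2\ell+1$ edges, where $r\ge3$. We show that every $n$-vertex $r$-graph with $pn^r\ge Cn^{r-1}$ edges contains
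$\Omega\big(n^{(r-1)(2\ell+1)}p^{2\ell+1+\frac1{(r-1)\ell-1}}\big)$
copies of $C^r_{2\ell+1}$. This is the exponent conjectured by Deng, Han, Nie and Spiro, and it is best possible if dense hypergraphs of high girth exist. Without any hypothesis, we construct $r$-graphs showing that the term $\frac1{(r-1)\ell-1}$ cannot be lowered below $\frac1{(r-1)(2\ell+1)-2}$. Hence the Sidorenko gap of $C^r_{2\ell+1}$ has order $1/(r\ell)$, and is determined up to a factor tending to $2$ as $\ell\to\infty$.
\end{abstract}

\section{Introduction}

Let $F$ be an $r$-uniform hypergraph, or $r$-graph, with $v(F)$ vertices and $e(F)$ edges. Its Tur\'an number $\ex(n,F)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $F$. The \emph{supersaturation problem}, whose systematic study goes back to Erd\H{o}s and Simonovits~\cite{ES}, is to find the least number of copies of $F$ in an $r$-graph with a given larger number of edges. The natural benchmark is the random $r$-graph with $pn^r$ edges, which has about $n^{v(F)}p^{e(F)}$ copies.

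The comparison is cleanest for homomorphisms. Write $\hom(F,H)$ for the number of maps $V(F)\to V(H)$ that send edges to edges, and put $t_F(H)=\hom(F,H)/v(H)^{v(F)}$. Let $K^r_r$ be a single edge. The $r$-graph $F$ is \emph{Sidorenko} if $t_F(H)\ge t_{K^r_r}(H)^{e(F)}$ for all $H$. Sidorenko~\cite{Sid} conjectured that bipartite graphs have this property; a counterexample was recently announced in~\cite{OAI}. For $r\ge3$ the property fails for very simple $r$-partite $r$-graphs, and Conlon, Lee and Sidorenko~\cite{CLS} showed that each failure improves the probabilistic lower bound on $\ex(n,F)$. The size of the failure is measured by a parameter of Nie and Spiro~\cite{NS}.

\begin{definition}
The \emph{Sidorenko gap} of an $r$-partite $r$-graph $F$ is
\[
s(F)=\sup\big\{s:\ t_F(H)=t_{K^r_r}(H)^{e(F)+s}>0\text{ for some $r$-graph }H\big\}.
\]
\end{definition}

The \emph{linear cycle} $C^r_k$ is obtained from a graph cycle $w_1\dots w_k$, its \emph{core}, by adding $r-2$ new vertices to each edge. Even linear cycles are Sidorenko and $s(C^r_3)=\frac1{r-2}$ (see~\cite{NS}), while no odd linear cycle with $r\ge3$ is Sidorenko~\cite{CLS}. For $\ell\ge2$, Nie and Spiro proved that $s(C^r_{2\ell+1})\le\frac{2\ell-1}{r-2}$. Deng, Han, Nie and Spiro~\cite[Theorem 1.9]{DHNS} then showed that an $n$-vertex $r$-graph with $pn^r\ge n^{r-1}(\log n)^C$ edges has at least
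\begin{equation}\label{eq:old}
n^{(r-1)(2\ell+1)-o(1)}\,p^{\,2\ell+1+\frac{4\ell-1}{(r-1)(2\ell+1)-3}}
\end{equation}
copies of $C^r_{2\ell+1}$, so that $s(C^r_{2\ell+1})\le\frac{4\ell-1}{(r-1)(2\ell+1)-3}$. This bound tends to $\frac2{r-1}$ as $\ell$ grows, and they predicted a much smaller value.

\begin{conjecture}[{\cite[Conjecture 3.1]{DHNS}}]\label{conj}
If $r\ge3$ and $\ell\ge2$, then $s(C^r_{2\ell+1})=\frac1{(r-1)\ell-1}$.
\end{conjecture}

They proved the inequality ``$\ge$'' under the following hypothesis~\cite[Theorem 1.8]{DHNS}, which is open for every $\ell\ge2$:
\begin{equation}\label{eq:girth}
\text{there are $n$-vertex $r$-graphs of Berge girth $2\ell+2$ with $n^{1+1/\ell-o(1)}$ edges.}\tag{G}
\end{equation}

We prove the inequality ``$\le$'' of Conjecture~\ref{conj}, and we prove ``$\ge$'' unconditionally up to a factor of about $2$. We begin with the construction.

\begin{theorem}\label{thm:lower}
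Let $r\ge3$ and $\ell\ge2$. Then
\[
s(C^r_{2\ell+1})\ge\frac1{(r-1)(2\ell+1)-2}.
\]
Moreover, there is a constant $C$ such that, for every $n$ and every integer $pn^r$ between $n^{r-1}$ and $\binom nr$, some $n$-vertex $r$-graph with $pn^r$ edges has at most
\[
C\,n^{(r-1)(2\ell+1)}\,p^{\,2\ell+1+\frac1{(r-1)(2\ell+1)-2}}
\]
copies of $C^r_{2\ell+1}$.
\end{theorem}

For two short cycles, generalized polygons give more. The case $r=3$, $\ell=2$ of the next statement follows from recent work of Zhang, Guo, Liu, Hu, Ma and Hong~\cite[Lemma 8]{ZGL}, and the other cases come from extending their construction.

\begin{proposition}\label{prop:polygons}
For $r\ge3$ we have $s(C^r_5)\ge\frac3{9r-13}$ and $s(C^r_7)\ge\frac2{10r-13}$.
\end{proposition}

Our main result replaces the exponent in~\eqref{eq:old} by the conjectured one. It also removes the factor $n^{-o(1)}$ from the bound and the logarithms from the hypothesis.

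\begin{theorem}\label{thm:main}
For all $r\ge3$ and $\ell\ge1$ there are constants $c,C>0$ such that every $n$-vertex $r$-graph $G$ with $e(G)\ge Cn^{r-1}$ contains at least
\[
c\,n^{(r-1)(2\ell+1)}\left(\frac{e(G)}{n^r}\right)^{2\ell+1+\frac1{(r-1)\ell-1}}
\]
copies of $C^r_{2\ell+1}$.
\end{theorem}

The range of $e(G)$ is optimal up to the value of $C$, because the $\binom{n-1}{r-1}$ edges through a fixed vertex contain no linear cycle. We obtain Theorem~\ref{thm:main} by refining the proof of its counterpart for homomorphisms, which holds with constant $1$.

\begin{proposition}\label{prop:hom}
For all $r\ge3$ and $\ell\ge1$, every $r$-graph $G$ satisfies
\[
t_{C^r_{2\ell+1}}(G)\ge t_{K^r_r}(G)^{2\ell+1+\frac1{(r-1)\ell-1}}.
\]
\end{proposition}

Together with Theorem~\ref{thm:lower} and~\cite[Theorem 1.8]{DHNS}, this gives the following.

\begin{corollary}\label{cor}
For all $r\ge3$ and $\ell\ge2$,
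\[
\frac1{(r-1)(2\ell+1)-2}\le s(C^r_{2\ell+1})\le\frac1{(r-1)\ell-1}.
\]
If \eqref{eq:girth} holds, then the upper bound is an equality.
\end{corollary}

The ratio of the two bounds is at most $2+\frac2{2\ell-1}$. We have not been able to close this gap without \eqref{eq:girth}.

\subsection{Notation}

Throughout the proofs, $k=2\ell+1$ and $\sigma=\frac1{(r-1)\ell-1}$. Implied constants depend only on $r$ and $\ell$, and logarithms are natural. The number of edges of $H$ containing a set $S$ is $d_H(S)$. The \emph{shadow graph} of $H$ consists of the pairs that lie in an edge, and $H$ is \emph{linear} if no pair lies in two edges. We write $\HH(X)$ for entropy, $\II(X;Y)$ for mutual information, and $X\sim Y$ for equality in distribution. We use the chain rule and the data processing inequality freely.

\subsection{Related work}

Mubayi and Solymosi~\cite{MS} proved that a linear triple system with $m>100n^{3/2}$ edges has at least $m^6/n^7$ pentagons; a slightly weaker result was found independently by Gir\~ao, Hurley, Illingworth and Michel~\cite{GHIM}. Zhang et al.~\cite{ZGL} improved this bound by an unbounded factor when $n^{3/2}\ll m\ll n^2$. Balogh, Narayanan and Skokan~\cite{BNS} and Balogh, Garcia and Methuku~\cite{BGM} proved balanced supersaturation results for linear cycles in order to count cycle-free hypergraphs. Lee~\cite{Lee} bounded the Sidorenko gap of several other families, including tight cycles.

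Our proofs use several earlier ideas. Counting homomorphisms through the entropy of conditionally independent copies is the method of~\cite{KR,Sze}. We close an odd cycle in three ways: by inserting one vertex into an even cycle as in~\cite{DHNS}, by joining a root to two vertices of an edge as in~\cite{MS,GHIM}, and greedily as in~\cite{BNS}. The second way is made efficient for long cycles by the convexity of mutual information along a Markov chain, familiar from the entropy theory of random walks~\cite{KV}. The map used for Theorem~\ref{thm:lower} is of the kind that defines the rank-distance codes of Delsarte and Goethals~\cite{DG} and Schmidt~\cite{Sch}.

\section{Proof}

Both constructions have the property that, in order of magnitude, the degenerate closed walks account for all homomorphisms from $C^r_k$. The following computation turns this into a bound on the gap.

\begin{lemma}\label{lem:gamma}
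Let $\gamma\ge1$. Suppose that for arbitrarily large $d$ there is an $r$-graph $H$ with $N=d^{\gamma+o(1)}$ vertices, $Nd^{1+o(1)}$ edges and $\hom(C^r_k,H)\le Nd^{\ell+o(1)}$. Then
\[
s(C^r_k)\ge\frac{\ell+1-\gamma}{(r-1)\gamma-1}.
\]
\end{lemma}

\begin{proof}
We have $t_{K^r_r}(H)=d^{1+o(1)}N^{1-r}=d^{1-(r-1)\gamma+o(1)}$. Since $C^r_k$ is $r$-partite and has $(r-1)k$ vertices,
\[
0<\frac{t_{C^r_k}(H)}{t_{K^r_r}(H)^k}=\frac{\hom(C^r_k,H)}{d^{k+o(1)}}\le d^{\gamma-\ell-1+o(1)}.
\]
Take logarithms and let $d\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a prime $q\ge r$ and a set $R\subseteq\FF_q$ of size $r$. For $a\ge1$ let $Q=q^a$, and write $\bar x=x^Q$ for $x\in\FF_{Q^2}$. Consider the $\FF_q$-vector space $\Gamma=\FF_Q\times\FF_{Q^2}^{\,\ell}$, of size $N=Q^k$, and the map
\[
\psi:\FF_{Q^2}\to\Gamma,\qquad \psi(x)=\big(x\bar x,\ x^q\bar x,\ \dots,\ x^{q^\ell}\bar x\big).
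\]
Let $H_a$ be the $r$-graph on $\Gamma$ whose edges are the sets $\{g+c\psi(x):c\in R\}$ with $g\in\Gamma$ and $x\ne0$.

For $x\neq0$, the first two coordinates of $\psi(x)$ determine $x^{q-1}$, so $\psi$ is at most $(q-1)$-to-one. Hence each edge comes from $O(1)$ pairs $(g,x)$, and $e(H_a)=\Theta(NQ^2)$.

\begin{claim}\label{cl:solutions}
For any nonzero $c_1,\dots,c_k\in\FF_q$, the equation $\sum_{i=1}^kc_i\psi(x_i)=0$ has $O(Q^{2\ell})$ solutions.
\end{claim}

\begin{proof}
The form $\langle y,z\rangle=\sum_ic_iy_i\bar z_i$ is a nondegenerate Hermitian form on $\FF_{Q^2}^k$. Given a solution, let $u_j=(x_1^{q^j},\dots,x_k^{q^j})$. The equation says that $\langle u_j,u_0\rangle=0$ for $0\le j\le\ell$. Since $c_i^q=c_i$,
\[
\langle u_j,u_h\rangle=\langle u_{j-h},u_0\rangle^{q^h}=0\qquad(0\le h\le j\le\ell).
\]
So the span of $u_0,\dots,u_\ell$ lies in its own orthogonal complement, and has dimension at most $\lfloor k/2\rfloor=\ell$. Thus $\sum_{j=0}^\ell\lambda_ju_j=0$ for some nonzero vector $\lambda$. This means that every $x_i$ is a root of the nonzero polynomial $\sum_j\lambda_jT^{q^j}$. Up to scaling there are at most $2Q^{2\ell}$ choices of $\lambda$, and each leaves at most $q^{\ell k}=O(1)$ choices of $(x_1,\dots,x_k)$.
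\end{proof}

Let $\phi$ be a homomorphism from $C^r_k$ to $H_a$. It maps the $i$th edge onto a set $\{g_i+c\psi(x_i):c\in R\}$, which gives a bijection from that edge to $R$. Then $\phi(w_{i+1})-\phi(w_i)=c_i\psi(x_i)$, where $c_i\ne0$ is determined by the bijection. These $k$ differences sum to zero. Also $\phi$ is determined by $\phi(w_1)$, the $k$ bijections and $x_1,\dots,x_k$. By Claim~\ref{cl:solutions},
\[
\hom(C^r_k,H_a)=O(NQ^{2\ell}).
\]
Lemma~\ref{lem:gamma}, with $d=Q^2$ and $\gamma=\ell+\frac12$, now gives $s(C^r_k)\ge1/\kappa$, where $\kappa=(r-1)k-2$.

For the second assertion, the same estimates give
\[
t_{K^r_r}(H_a)=\Theta(Q^{-\kappa}),\qquad t_{C^r_k}(H_a)=O\big(Q^{-1}t_{K^r_r}(H_a)^k\big).
\]
We may assume that $p$ is smaller than a suitable constant, since otherwise any $r$-graph with $pn^r$ edges will do. As $p\ge1/n$, this makes $n$ large. Choose the largest $a$ with $t_{K^r_r}(H_a)\ge2^rr!\,p$. Then $Q^{-\kappa}=\Theta(p)$, so $N=O(n^{k/\kappa})$, and $N\le n$ because $\kappa>k$. Blow up every vertex of $H_a$ into $\lfloor n/N\rfloor\ge n/(2N)$ vertices. The result has at least $pn^r$ edges, and its number of copies of $C^r_k$ is at most
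\[
n^{(r-1)k}\,t_{C^r_k}(H_a)=O\big(n^{(r-1)k}p^{k+1/\kappa}\big).
\]
Adding isolated vertices and deleting surplus edges finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:polygons}}

A generalized $(2\ell+2)$-gon of order $(a,b)$ has $a+1$ points on each line and $b+1$ lines through each point, and its incidence graph has girth $4\ell+4$. We use the following examples (see~\cite{VM}), in which $N$ is the number of points.
\begin{itemize}
\item For $\ell=2$ and $q$ a prime power, there is one of order $(q,q^3)$ with $N=(q+1)(q^8+q^4+1)$.
\item For $\ell=3$ and $q$ an odd power of $2$, there is one of order $(q,q^2)$ with $N=(q+1)(q^3+1)(q^6+1)$.
\end{itemize}
In both cases $b\ge a^2$. Put $d=ab$.

Erd\H{o}s, Frankl and R\"odl~\cite{EFR} constructed linear $r$-graphs with $a+1$ vertices and $a^{2-o(1)}$ edges in which every triangle of the shadow graph lies inside an edge. Following~\cite{ZGL}, place such an $r$-graph on every line. The union $H$ is linear and has $Nd^{1+o(1)}$ edges.

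Consider the closed walks of length $i\ge2$ in the shadow graph that start at a given point and stay on a single line. For $i\le3$ there are $O(ab)$ of them. For $i\ge4$, put $h=\lfloor i/2\rfloor\ge2$. The number is then $O(ba^{i-1})=O(ba^{2h})$, and $a^h\le a^{2(h-1)}\le b^{h-1}$. So for every $i$ the number is $O(d^{\lfloor i/2\rfloor})$.

We show by induction on $j\le k$ that there are $O(d^{\lfloor j/2\rfloor})$ closed walks of length $j$ from a given point $v$. This is clear for $j\le1$. A longer closed walk traces a connected subgraph of the incidence graph with at most $k$ points, which is a tree by the girth condition. Root this tree at $v$, let $L$ be a line farthest from the root, and let $u$ be its parent. The other neighbours of $L$ are leaves. Hence, after first entering $L$ from $u$, the walk stays on $L$ until it returns to $u$, after some $i\ge2$ steps. Removing this segment leaves a closed walk of length $j-i$ from $v$. The original walk is determined by the shorter walk, a position in it, and the segment. For each $i$ this gives $O(d^{\lfloor(j-i)/2\rfloor+\lfloor i/2\rfloor})$ possibilities, which completes the induction.

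As $H$ is linear, the image of the core determines a homomorphism from $C^r_k$ up to $O(1)$ choices. Therefore $\hom(C^r_k,H)=O(Nd^\ell)$. Apply Lemma~\ref{lem:gamma} with $\gamma=9/4$ for $\ell=2$ and with $\gamma=10/3$ for $\ell=3$.\qed

\subsection{Proof of Proposition~\ref{prop:hom}}\label{sec:hom}

We work in a setting that will also serve for Theorem~\ref{thm:main}. Let $G$ be an $r$-graph on $n$ vertices, and let $\cE$ be a set of $m\ge1$ ordered $r$-tuples, each of which lists the vertices of an edge of $G$. Let $X=(X_1,\dots,X_r)$ be uniform on $\cE$. After permuting the coordinates we may assume that
\begin{equation}\label{eq:min}
I:=\II(X_1;X_2)\le\II(X_a;X_b)\qquad\text{for all }a\ne b.
\end{equation}

\begin{definition}
A \emph{frame} of length $j\ge2$ is a random sequence $W=(W_1,\dots,W_j)$ with fixed \emph{labels} $c_1,\dots,c_j\in[r]$ such that $c_i\ne c_{i+1}$ and $(W_i,W_{i+1})\sim(X_{c_i},X_{c_{i+1}})$ for all $i$, with indices taken modulo $j$. Its \emph{defect} is
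\[
\df(W)=\sum_{i=1}^j\HH(W_i,W_{i+1})-\sum_{i=1}^j\HH(W_i)-\HH(W).
\]
\end{definition}

Let $W$ be a frame of length $k$, and let $P(w)=\Pr(W=w)$. For a sequence $w$ of $k$ vertices, put
\[
\omega(w)=\prod_{i=1}^k\big|\{x\in\cE:\ x_{c_i}=w_i,\ x_{c_{i+1}}=w_{i+1}\}\big|.
\]
At least $\omega(w)$ homomorphisms from $C^r_k$ to $G$ send the core to $w$. At $w=W$, the logarithm of the $i$th factor has mean $\log m-\HH(W_i,W_{i+1})$. Hence
\begin{equation}\label{eq:mean}
\EE\log\frac{\omega(W)}{P(W)}=k\log m-\sum_{i=1}^k\HH(W_i)-\df(W)\ge k\log\frac mn-\df(W),
\end{equation}
and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_w\omega(w)\ge(m/n)^k\exp(-\df(W)).
\end{equation}
So we need a frame of small defect. We build frames with two operations.

\medskip
\noindent\emph{Insertion.} Suppose that $W_i,W_{i+1}$ have labels $a,b$, and let $c\notin\{a,b\}$. Place between them a new entry $Z$ with label $c$, such that $(W_i,W_{i+1},Z)\sim(X_a,X_b,X_c)$ and $Z$ is conditionally independent of $W$ given $(W_i,W_{i+1})$. The defect increases by
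\begin{equation}\label{eq:insert}
\HH(X_a,X_c)+\HH(X_b,X_c)-\HH(X_c)-\HH(X_a,X_b,X_c)=\II(X_a;X_b\mid X_c).
\end{equation}

\noindent\emph{Bridging.} Let $U_0,\dots,U_\ell$ be a Markov chain, and let $(V,A)\sim(U_0,U_\ell)$. A \emph{bridge} from $V$ to $A$ along this chain is a sequence $(V,U'_1,\dots,U'_{\ell-1},A)\sim(U_0,\dots,U_\ell)$ whose interior is conditionally independent, given $(V,A)$, of all variables defined before it. The conditional entropy of the interior is
\[
\sum_{i=0}^{\ell-1}\HH(U_i,U_{i+1})-\sum_{i=1}^{\ell-1}\HH(U_i)-\HH(V,A).
\]
Thus, when we compute a defect, we may omit the interior of a bridge and treat its two ends as consecutive entries.

\medskip
Let $Y_1,Y_2,\dots$ be the Markov chain with $(Y_t,Y_{t+1})\sim(X_1,X_2)$ for odd $t$ and $(Y_t,Y_{t+1})\sim(X_2,X_1)$ for even $t$. Its terms have labels $1,2,1,2,\dots$, and its law is invariant under a shift by two. We define frames $W^j$ of length $k$ as follows.

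\begin{itemize}
\item For $3\le j\le r$, join $Y_1$ to $Y_{\ell+1}$ by two bridges along $Y_1,\dots,Y_{\ell+1}$. This is a frame of length $2\ell$ with defect $-\II(Y_1;Y_{\ell+1})\le0$. One insertion with label $j$ produces $W^j$, and by~\eqref{eq:insert},
\begin{equation}\label{eq:typeB}
\df(W^j)\le\II(X_1;X_2\mid X_j).
\end{equation}

\item For $j\in\{1,2\}$, and only when $\ell\ge2$, put $V=Y_j$, $Z=Y_{j+\ell-1}$ and $A=Y_{j+\ell}$. Let $a,b$ be the labels of $Z,A$. Choose $B$, with label $3$, so that $(Z,A,B)\sim(X_a,X_b,X_3)$ and $B$ is conditionally independent of the chain given $(Z,A)$. Given $Z$, the pair $(A,B)$ is independent of $Y_j,\dots,Y_{j+\ell-2}$. In particular $Y_j,\dots,Y_{j+\ell-1},B$ is a Markov chain. Take a bridge from $V$ to $B$ along this chain, and a bridge from $V$ to $A$ along $Y_j,\dots,Y_{j+\ell}$. With the step from $A$ to $B$, these form $W^j$. Its defect is
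\begin{align}
\df(W^j)&=\HH(V,A)+\HH(A,B)+\HH(B,V)-\HH(V)-\HH(A)-\HH(B)-\HH(V,A,B)\notag\\
&=\II(V;A,B)-\II(V;A)-\II(V;B)\notag\\
&\le\II(Y_j;Y_{j+\ell-1})-\II(Y_j;Y_{j+\ell}),\label{eq:typeA}
\end{align}
where the last step uses $\II(V;A,B)\le\II(V;Z)$.
\end{itemize}

\begin{claim}\label{cl:convex}
If $\ell\ge2$, then $\min\{\df(W^1),\df(W^2)\}\le I/(\ell-1)$.
\end{claim}

\begin{proof}
Put $J_t=\II(Y_1;Y_{1+t})+\II(Y_2;Y_{2+t})$, so that $J_1=2I$. For $t\ge2$, the Markov property and data processing give
\begin{align*}
\II(Y_j;Y_{j+t})-\II(Y_j;Y_{j+t+1})&=\II(Y_j;Y_{j+t}\mid Y_{j+t+1})\\
&\le\II(Y_{j+1};Y_{j+t}\mid Y_{j+t+1})=\II(Y_{j+1};Y_{j+t})-\II(Y_{j+1};Y_{j+t+1}).
\end{align*}
Summing over $j=1,2$ and using the shift invariance, we get $J_t-J_{t+1}\le J_{t-1}-J_t$. Hence
\[
(\ell-1)(J_{\ell-1}-J_\ell)\le J_1-J_\ell\le2I.
\]
By~\eqref{eq:typeA}, $\df(W^1)+\df(W^2)\le J_{\ell-1}-J_\ell$, and the claim follows.
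\end{proof}

\begin{lemma}\label{lem:key}
One of the frames $W^j$ has defect at most $\sigma\log(n^r/m)$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the least of their defects. Then $I\ge(\ell-1)\Delta$, by Claim~\ref{cl:convex} if $\ell\ge2$ and trivially if $\ell=1$. For $j\ge3$, \eqref{eq:min} and~\eqref{eq:typeB} give
\[
\II(X_j;X_1,X_2)=\II(X_1;X_2\mid X_j)+\II(X_1;X_j)+\II(X_2;X_j)-\II(X_1;X_2)\ge\Delta+I.
\]
Therefore
\begin{align*}
\log\frac{n^r}m\ge\sum_{j=1}^r\HH(X_j)-\HH(X)&=\sum_{j=2}^r\II(X_j;X_1,\dots,X_{j-1})\\
&\ge I+(r-2)(\Delta+I)\ge\big((r-1)\ell-1\big)\Delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
We may assume that $G$ has an edge. Let $\cE$ consist of all orderings of all edges, so that $m/n^r=t_{K^r_r}(G)$. By~\eqref{eq:jensen} and Lemma~\ref{lem:key},
\[
\hom(C^r_k,G)\ge(m/n)^k(m/n^r)^\sigma=n^{(r-1)k}\,t_{K^r_r}(G)^{k+\sigma}.\qedhere
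\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We must now discard the homomorphisms that are not injective. After a cleaning step there will be two cases. In the first, the frames $W^j$ almost never repeat a vertex. In the second, a greedy construction already gives enough cycles.

If $H$ is $r$-partite with parts $V_1,\dots,V_r$, and $e$ is an edge, we write $e_J=e\cap\bigcup_{j\in J}V_j$ for $J\subseteq[r]$.

\begin{lemma}\label{lem:clean}
For all $r$, $\eta>0$ and $K$ there are $c',C>0$ with the following property. Every $n$-vertex $r$-graph $G$ with $e(G)\ge Cn^{r-1}$ has an $r$-partite subgraph $H$ with $e(H)\ge\max\{c'e(G),n^{r-1}\}$ such that
\begin{itemize}
\item[(i)] $d_H(e_J)\le n^\eta d_H(f_J)$ for all edges $e,f$ of $H$ and all $J\subseteq[r]$;
\item[(ii)] $d_H(S\cup\{v\})\le d_H(S)/K$ for every vertex set $S$ and every vertex $v\notin S$.
\end{itemize}
\end{lemma}

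\begin{proof}
The hypothesis forces $n\ge C$, so we may take $n$ to be large. A random partition gives an $r$-partite subgraph $G_0$ with $e(G_0)\ge r!\,r^{-r}e(G)$. Classify its edges $e$ by the integers $\lfloor2\eta^{-1}\log_nd_{G_0}(e_J)\rfloor$, $J\subseteq[r]$. There are at most $T=(2r/\eta+1)^{2^r}$ classes. Start from a largest class, and put $\varepsilon=2^{-r-2}/T$.

Call a set $S$ \emph{poor} if its current degree is positive and either is less than $\varepsilon d_{G_0}(S)$, or is less than $K$ with $|S|=r-1$. While there is a poor set, choose one and delete all edges containing it. No set is chosen twice, and $\sum_Sd_{G_0}(S)=2^re(G_0)$. So the number of deleted edges is at most
\[
\frac{e(G_0)}{4T}+Kn^{r-1}\le\frac{e(G_0)}{2T}
\]
when $C$ is large. The remaining $r$-graph $H$ has at least $e(G_0)/(2T)$ edges, which is as many as required.

For (i), we have $d_H(e_J)\le n^{\eta/2}d_{G_0}(f_J)\le n^{\eta/2}\varepsilon^{-1}d_H(f_J)\le n^\eta d_H(f_J)$. For (ii), let $e$ be an edge containing $S\cup\{v\}$. At least $K$ edges contain $e\setminus\{v\}$, and all of them contain $S$. As $H$ is $r$-partite, different choices of $e$ give disjoint families of such edges.
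\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:clean} with $\eta=\sigma/(18k)$ and $K=2rk^2$. By increasing $C$ we may again assume that $n$ is large. Use the notation of Section~\ref{sec:hom}, where $\cE$ is now the set of edges of $H$, each ordered by the parts. Thus $m=e(H)$, and an entry with label $j$ lies in $V_j$. Write $X_J=(X_j)_{j\in J}$. By (i),
\begin{equation}\label{eq:flat}
n^{-\eta}\exp(-\HH(X_J))\le\Pr(X_J=x)\le n^\eta\exp(-\HH(X_J))
\end{equation}
for every value $x$ of $X_J$. In particular, $X_J$ takes at most $n^\eta\exp(\HH(X_J))$ values.

For a frame of length $k$, let $\Sigma$ be the sum of $\omega(w)$ over the sequences $w$ with distinct entries. If $\omega(w)>0$, then $\omega(w)=\prod_id_H(\{w_i,w_{i+1}\})$. We extend such a sequence to a linear cycle by choosing an edge through $w_i,w_{i+1}$ for each $i$ in turn. Each choice must avoid at most $rk$ other vertices, so by (ii) at least half of the $d_H(\{w_i,w_{i+1}\})$ edges are available. A copy of $C^r_k$ arises from at most $2k$ sequences, so $G$ has at least $2^{-k}\Sigma/(2k)$ copies. Since $m\ge c'e(G)$, it is enough to find a frame with
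\begin{equation}\label{eq:goal}
\Sigma\ge\tfrac14\,(m/n)^k\,(m/n^r)^\sigma.
\end{equation}
Let $\rho$ denote the probability that the frame under consideration has two equal entries.

\medskip
\noindent\textbf{Case 1:} $\min\{\HH(X_1),\HH(X_2)\}\ge2I+6\eta\log n$.

Consider three consecutive terms $Y_{t-1},Y_t,Y_{t+1}$, with labels $a,b,a$. By~\eqref{eq:flat}, each value of this triple has probability at most $n^{3\eta}\exp(\HH(X_b)-2\HH(X_1,X_2))$, and the pair $(Y_{t-1},Y_{t+1})$ takes at most $n^{2\eta}\exp(2\HH(X_a))$ values. So, if $U$ is conditionally independent of $Y_t$ given $(Y_{t-1},Y_{t+1})$, then
\begin{align}
\Pr(U=Y_t)&\le\sum_{u,v}\max_y\Pr(Y_{t-1}=u,\ Y_t=y,\ Y_{t+1}=v)\notag\\
&\le n^{5\eta}\exp(2I-\HH(X_b))\le n^{-\eta}.\label{eq:guess}
\end{align}
In particular, $\Pr(Y_s=Y_t)\le n^{-\eta}$ whenever $s<t$.

\begin{claim}\label{cl:distinct}
Each frame $W^j$ has $\rho\le k^2n^{-\eta}$.
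\end{claim}

\begin{proof}
Each frame has exactly one entry whose label is not $1$ or $2$, and this entry differs from all the others. Call an interior entry of a bridge \emph{free} if its two neighbours in the bridge have labels in $\{1,2\}$. A free entry and these neighbours are distributed as three consecutive terms of $(Y_t)$. Given these neighbours, the free entry is independent of all other entries of the two bridges. By~\eqref{eq:guess}, it equals any given one of them with probability at most $n^{-\eta}$.

It remains to compare the entries with labels in $\{1,2\}$ that are not free. For $j\ge3$ these are $Y_1$ and $Y_{\ell+1}$, which we have dealt with. For $j\le2$ they are $V$, $A$, and the neighbour $Z'$ of $B$ in the bridge from $V$ to $B$. The entries $A$ and $Z'$ have different labels. Each of $(V,A)$ and $(V,Z')$ is distributed as a pair $(Y_s,Y_t)$ with $s<t$. A union bound proves the claim.
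\end{proof}

Let $W$ be the frame given by Lemma~\ref{lem:key}. Conditioning on whether its entries are distinct lowers its entropy by at most $\log2$. Apply Jensen's inequality separately on this event and on its complement. Since $\Sigma\ge1$ and $\sum_w\omega(w)\le n^{(r-1)k}$, we obtain
\[
\EE\log\frac{\omega(W)}{P(W)}\le\log2+(1-\rho)\log\Sigma+\rho(r-1)k\log n\le\log(4\Sigma)
\]
for large $n$, by Claim~\ref{cl:distinct}. Now~\eqref{eq:mean} and Lemma~\ref{lem:key} give~\eqref{eq:goal}.

\medskip
\noindent\textbf{Case 2:} $\min\{\HH(X_1),\HH(X_2)\}<2I+6\eta\log n$.

Let $a,b,c$ be any ordering of $1,2,3$. By~\eqref{eq:min},
\[
\sum_{j=1}^3\HH(X_j)-\HH(X_1,X_2,X_3)=\II(X_a;X_b\mid X_c)+\II(X_a;X_c)+\II(X_b;X_c)\ge\II(X_a;X_b\mid X_c)+2I.
\]
Also $\log m\le\HH(X_1,X_2,X_3)+(r-3)\log n$ and $\sum_{j=1}^3\HH(X_j)<(2+6\eta)\log n+2I$. Combining these with $m\ge n^{r-1}$, we find that
\[
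\log n\ge\log\frac{n^r}m\ge(1-6\eta)\log n+\II(X_a;X_b\mid X_c).
\]
As $6\eta\le\frac12$, it follows that
\begin{equation}\label{eq:case2}
\II(X_a;X_b\mid X_c)\le6\eta\log n\qquad\text{and}\qquad m/n^r\le n^{-1/2}.
\end{equation}

Start from the frame $(X_1,X_2)$, which has length $2$ and defect $-I$, and make $k-2$ insertions with labels in $\{1,2,3\}$. By~\eqref{eq:insert} and~\eqref{eq:case2}, the resulting frame $W$ has defect at most $6k\eta\log n$. By (ii), an inserted entry equals a given earlier entry with probability at most $1/K$. Hence $\rho\le k^2/K\le\frac12$.

The probability $P(w)$ is the probability of one pair, times $k-2$ ratios of the probability of a triple to that of a pair. The weight $\omega(w)$ is a product of $k$ degrees. By (i), each of these $3k-3$ quantities varies by a factor of at most $n^\eta$ over the support of $W$. So $\log(\omega(w)/P(w))$ is within $3k\eta\log n$ of its mean, and~\eqref{eq:mean} gives
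\[
\frac{\omega(w)}{P(w)}\ge(m/n)^kn^{-9k\eta}=(m/n)^kn^{-\sigma/2}
\]
throughout the support. Summing over the sequences with distinct entries and using~\eqref{eq:case2},
\[
\Sigma\ge(1-\rho)(m/n)^kn^{-\sigma/2}\ge\tfrac12(m/n)^k(m/n^r)^\sigma.
\]
This proves~\eqref{eq:goal} and the theorem.
\end{proof}

\section{Conclusion}

\begin{itemize}
\item What remains of Conjecture~\ref{conj} is a construction. By Lemma~\ref{lem:gamma} it would suffice to reach $\gamma=\ell$, and for this one needs only a count of homomorphisms, not high girth. Theorem~\ref{thm:lower} reaches $\gamma=\ell+\frac12$. In the smallest case the bounds are $\frac3{14}\le s(C^3_5)\le\frac13$, where the lower bound comes from~\cite{ZGL}.

\item Deng, Han, Nie and Spiro conjectured that an $r$-partite $F$ has at least $n^{v(F)-o(1)}p^{e(F)+s(F)}$ copies in every $r$-graph with $pn^r$ edges above the Tur\'an threshold~\cite[Conjecture 1.7]{DHNS}. They asked for an example, other than $C^3_3$, in which $n^{-o(1)}$ can be replaced by a constant. Since $s(C^r_3)=\frac1{r-2}$, the case $\ell=1$ of Theorem~\ref{thm:main} shows that $C^r_3$ is such an example for every $r\ge3$. Under~\eqref{eq:girth}, so is $C^r_{2\ell+1}$.

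\item Claim~\ref{cl:convex} also has a consequence for graphs. Let $\ell\ge2$ and $\varepsilon>0$ be fixed, and suppose that at least $\varepsilon n^2$ edges must be removed from an $n$-vertex graph to make it triangle-free. The graph then has at least $\varepsilon n^2/3$ edge-disjoint triangles. Let $\cE$ consist of their orderings, so that $m\ge2\varepsilon n^2$, $\omega\le1$ and $I\le\log(n^2/m)$. By~\eqref{eq:jensen} and Claim~\ref{cl:convex}, there are at least $(m/n)^k(m/n^2)^{1/(\ell-1)}$ closed walks of length $k$. Only $O(n^{k-1})$ of them repeat a vertex. Hence, for large $n$, the graph contains
\[
\Omega\big(\varepsilon^{2\ell+1+\frac1{\ell-1}}\,n^{2\ell+1}\big)
\]
copies of $C_{2\ell+1}$. For $\ell\ge3$ this improves the exponent $3\ell$ of Mubayi and Solymosi~\cite{MS}, which in turn improved the exponent $4\ell+2$ of Gishboliner, Shapira and Wigderson~\cite{GSW}.
\end{itemize}

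\end{document}
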